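\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage[colorlinks]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\M}{\mathrm M}
\newcommand{\X}{\mathsf X}
\newcommand{\ind}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}

\numberwithin{equation}{section}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Roman{introthm}}
\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{corollary}{Corollary}[theorem]
\newtheorem{lemma}{Lemma}[section]
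\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}

\begin{document}

\title{Sparse domination in several parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that sparse domination over rectangles holds in any number of parameters, in bilinear form and with $L^r$ averages for every $r>1$. It holds for the strong maximal function, for Journ\'e operators and for Marcinkiewicz multipliers. In fact, it holds for exactly those operators, linear or not, which satisfy the weighted norm inequalities for strong $A_p$ weights. The exponent $r=1$ is ruled out by the counterexample of Barron, Conde-Alonso, Ou and Rey.

The same operators are characterized by two-weight inequalities under a power bump condition over rectangles, with no $A_\infty$ assumption. Consequences include Neugebauer's insertion theorem for strong $A_p$ weights, and Fefferman--Stein inequalities for arbitrary weights with a single $L^\rho$ strong maximal function on the right hand side.
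\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

A Calder\'on--Zygmund operator $T$ on $\R^d$ is controlled by positive local averages. For each pair of test functions $f,g$ there is a sparse collection $\cS$ of cubes with
\begin{equation}\label{e:intro}
\int_{\R^d}|Tf||g|\lesssim\sum_{R\in\cS}|R|\av{f}_{r,R}\av{g}_{r,R},
\end{equation}
where $\av f_{r,R}$ is the $L^r$ average of $|f|$ on $R$, and one may take $r=1$; see \cite{Ler13,CR16,Lac17,LN19}. With exponents larger than one, bounds of this type reach rough and modulation invariant operators \cite{CCDO17,CDPO18}. Their coefficients can also be made sensitive to cancellation \cite{CLR26} and to polynomial approximation \cite{DP26}. The latter article proves a converse as well: for the derivatives of Calder\'on--Zygmund operators, its homogeneous sparse bounds are \emph{equivalent} to quantitative weighted inequalities.

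These arguments use stopping times, and hence the fact that two dyadic cubes are nested or disjoint. Rectangles lack this property. For the strong maximal function and the singular integrals on product spaces \cite{FS82,Jou85}, the weighted theory has therefore been developed without \eqref{e:intro}. Barron, Conde-Alonso, Ou and Rey \cite{BCOR19} showed that the obstruction is real: with rectangles in place of cubes and $r=1$, the bound \eqref{e:intro} is false for the strong maximal function in the plane. At the other end, when $r\geq2$, it follows from $L^2$ boundedness with a single large cube, and carries no information. To the best of our knowledge, the whole range $1<r<2$ has remained undecided. This article proves \eqref{e:intro} over rectangles in that range, and extends the equivalence between sparse and weighted bounds to arbitrary operators in any number of parameters.

\subsection{Sparse forms over rectangles}
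Write $\R^d=\R^{d_1}\times\cdots\times\R^{d_n}$. A \emph{rectangle} is a product of $n$ cubes, one in each factor, and $\M$ is the maximal operator over rectangles. A collection of rectangles is \emph{sparse} if its elements contain pairwise disjoint subsets of at least half their measure. The simplest instance of our results is the following.

\begin{introthm}\label{t:I}
Let $T$ be the strong maximal operator $\M$, or an $n$-parameter singular integral of Journ\'e type, and let $r>1$. For all bounded, compactly supported $f,g$ there is a sparse collection $\cS$ of rectangles such that \eqref{e:intro} holds, with a constant depending only on $T$, $d$ and $r$.
\end{introthm}

The only property of $T$ that we use is its boundedness on $L^p(w)$ for one exponent $p$ and all strong $A_p$ weights $w$. That property is also necessary; see Theorem \ref{t:A}.

\subsection{Two weights}
A sparse bound is local, so it does not need the two weights in an inequality to be related pointwise. It thus gives estimates that the one-weight theory does not.

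\begin{introthm}\label{t:II}
Let $T$ be as in Theorem \ref{t:I}, $1<p<\infty$ and $\rho>1$. If the weights $u,v$ satisfy
\begin{equation}\label{e:introbump}
\sup_{R\textrm{ rectangle}}\av u_{\rho,R}^{1/p}\,\av{v^{1-p'}}_{\rho,R}^{1/p'}<\infty,
\end{equation}
then $T$ maps $L^p(v)$ to $L^p(u)$. Moreover, there is a strong $A_p$ weight $w$ with $cu\leq w\leq Cv$ for some constants $c,C>0$.
\end{introthm}

For cubes, this is a theorem of Neugebauer \cite{Neu83}. For the strong maximal function, the two-weight inequality was known under an additional $A_\infty$ type assumption on $u$ \cite{Per93,LL14}.

\subsection{Methods and organization}
We reverse the usual order of deduction: two-weight inequalities come first, and sparse bounds are derived from them. The proof has four steps.

First, an inequality of Chang--Wilson--Wolff type with a power bump iterates exactly from one parameter to several. We show that it survives composition with the adjoint of the linearized strong maximal operator. The reason is that an optimal linearization comes from a total ordering of the rectangles, which makes certain Haar projections orthogonal. This gives a two-weight inequality for $\M\M^*$.

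Second, we introduce a comparison relation between families of positive operators which allows an arbitrarily small H\"older loss. Up to this relation, maximal operators in different groups of variables commute.

Third, a two-weight inequality for a fixed finite product of maximal operators and their adjoints implies its own localization to a sparse bound. The weights are built from $f$ and $g$, and the conclusion comes from an absorption argument. This step replaces the stopping time, and together with the second one it drives an induction on the number of parameters.

Fourth, a doubling argument shows that the sparse bound for the $k$-th iterate of $\M$ grows only geometrically in $k$. The Rubio de Francia algorithm then transfers it to every operator with weighted bounds.

Section \ref{s:not} fixes the notation. Section \ref{s:main} contains the main statements and their relation with previous work, and Section \ref{s:aux} the auxiliary lemmas. The first step is carried out in Section \ref{s:two}, the second and third in Section \ref{s:sparse}, and the fourth in Section \ref{s:iter}. Section \ref{s:cons} proves the characterization and its corollaries, and Section \ref{s:ex} collects examples and open questions.

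\section{Notation and main objects}\label{s:not}

\subsubsection*{Constants}
A constant is \emph{admissible} if it depends only on $d$. The letter $C$ stands for an admissible constant, at least one, which may change at each occurrence, and $A\lesssim B$ means $A\leq CB$. Subscripts indicate further dependence. The conjugate exponent of $r$ is $r'$, and $L^\infty_c$ is the space of bounded, compactly supported functions on $\R^d$.

\subsubsection*{Rectangles and maximal functions}
Cubes are half-open, with sides parallel to the axes. A rectangle is a set $R=I_1\times\cdots\times I_n$, where $I_i$ is a cube of $\R^{d_i}$. We write
\[
\av f_{r,R}=\Big(\frac1{|R|}\int_R|f|^r\Big)^{1/r},\qquad \av f_R=\av f_{1,R},\qquad \M_rf=\sup_R\av f_{r,R}\ind_R,\qquad \M=\M_1 .
\]
The $k$-th iterate of $\M$ is $\M^k$, and $\M^0f=|f|$. The operator $\M_r$ is bounded on $L^q(\R^d)$ for $q>r$. Our main object is
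\begin{equation}\label{e:Lambda}
\Lambda_r(f,g)=\int\Phi_r(f,g),\qquad \Phi_r(f,g)=\sup_R\av f_{r,R}\av g_{r,R}\ind_R .
\end{equation}
Both averages in $\Phi_r$ are taken on the \emph{same} rectangle.

\subsubsection*{Sparse collections}
A collection $\cS$ of rectangles is \emph{sparse} if there are pairwise disjoint measurable sets $G_R\subseteq R$, $R\in\cS$, with $|G_R|\geq\frac12|R|$. By Lemma \ref{l:select} below, $\Lambda_r(f,g)$ is comparable to the supremum over sparse $\cS$ of the right hand side of \eqref{e:intro}.

\subsubsection*{Weights}
A weight is a positive, locally integrable function. All weight classes refer to rectangles. Thus
\[
[w]_{A_p}=\sup_R\av w_R\av{w^{1-p'}}_R^{p-1},\qquad 1<p<\infty,
\]
and $[w]_{A_1}$ is the least $K$ with $\M w\leq Kw$ almost everywhere. Directly from the definitions,
\begin{equation}\label{e:factor}
[VU^{1-p}]_{A_p}\leq[V]_{A_1}[U]_{A_1}^{p-1}.
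\end{equation}
For a pair of weights and $\rho>1$, set
\[
[u,\sigma]_{p,\rho}=\sup_R\av u_{\rho,R}^{1/p}\av\sigma_{\rho,R}^{1/p'},\qquad [u,\sigma]_\rho=[u,\sigma]_{2,\rho}.
\]
We use the reverse H\"older inequality for strong weights \cite[Chapter IV, \S6]{GR85} in the following form. For $1<p<\infty$ and $K\geq1$, there are $\rho>1$ and $K_1<\infty$, depending only on $d,p,K$, such that
\begin{equation}\label{e:RH}
[w]_{A_p}\leq K\quad\Longrightarrow\quad[w,w^{1-p'}]_{p,\rho}\leq K_1 .
\end{equation}

\section{Main results}\label{s:main}

\subsection{Weighted inequalities and sparse bounds}
No linearity, kernel or continuity is assumed in the next theorem.

\begin{theorem}\label{t:A}
Let $T$ be any map from $L^\infty_c$ to the measurable functions on $\R^d$. The following are equivalent.
\begin{itemize}
\item[(i)] For some $1<p<\infty$ and some nondecreasing function $\varphi:[1,\infty)\to(0,\infty)$,
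\[
\|Tf\|_{L^p(w)}\leq\varphi([w]_{A_p})\|f\|_{L^p(w)},\qquad w\in A_p,\quad f\in L^\infty_c .
\]
\item[(ii)] For each $r>1$ there is a constant $K_r$ with the following property. For all $f,g\in L^\infty_c$ there is a finite sparse collection $\cS$ of rectangles such that
\[
\int_{\R^d}|Tf||g|\leq K_r\sum_{R\in\cS}|R|\av f_{r,R}\av g_{r,R}.
\]
\item[(iii)] For all $1<p<\infty$ and $\rho>1$, and all weights $u,\sigma$,
\[
\|Tf\|_{L^p(u)}\lesssim_{T,p,\rho}[u,\sigma]_{p,\rho}\|f\|_{L^p(\sigma^{1-p})},\qquad f\in L^\infty_c .
\]
\end{itemize}
Quantitatively, under \emph{(i)} one may take $K_r=\kappa\,\varphi(\kappa^p)$ with $\kappa=C(r')^C$.
\end{theorem}

Condition (i) holds for $\M$ and for tensor products of Calder\'on--Zygmund operators. This follows by iterating the one-parameter theory, since a strong $A_p$ weight is uniformly $A_p$ in each variable. It also holds for the singular integrals of Journ\'e type, see \cite{FS82,HPW18} for two parameters and \cite{LMV21} for any number of them. When $d_1=\dots=d_n=1$, it holds for Marcinkiewicz multipliers and for the rectangular Littlewood--Paley square function \cite{Kur80}. These results are used only to provide examples, and they give the first corollary.

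\begin{corollary}\label{c:ops}
Each of the operators just listed satisfies \emph{(ii)} and \emph{(iii)} of Theorem \ref{t:A}.
\end{corollary}

\begin{corollary}\label{c:FS}
Let $T$ satisfy \emph{(i)} of Theorem \ref{t:A}. For all $1<p<\infty$, $\rho>1$, $f\in L^\infty_c$ and every weight $w$,
\[
\int_{\R^d}|Tf|^pw\lesssim_{T,p,\rho}\int_{\R^d}|f|^p\,\M_\rho w .
\]
\end{corollary}

\subsection{Iterates of the strong maximal function}
Theorem \ref{t:A} rests on the following inequality, which involves only the geometry of rectangles.

\begin{theorem}\label{t:B}
Let $r>1$. There is $\kappa\leq C(r')^C$ such that, for all $f,g\in L^\infty_c$ and all integers $k\geq0$,
\begin{equation}\label{e:B}
\int_{\R^d}\M^kf\,\M^kg\leq\kappa^{k+1}\Lambda_r(f,g).
\end{equation}
\end{theorem}

\begin{corollary}\label{c:insert}
Let $1<p<\infty$, $\rho>1$ and $[u,\sigma]_{p,\rho}\leq1$. There is a weight $w$ with
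\[
[w]_{A_p}\lesssim_{p,\rho}1,\qquad u\lesssim_{p,\rho}w\lesssim_{p,\rho}\sigma^{1-p}\quad\textrm{almost everywhere}.
\]
\end{corollary}

Theorems \ref{t:I} and \ref{t:II} are contained in Corollaries \ref{c:ops} and \ref{c:insert}.

\subsection{Relation with previous work}

\subsubsection*{Sparse bounds in product spaces}
By \cite{BCOR19}, the dyadic strong maximal function in the plane is not dominated by $(1,1)$ sparse forms over rectangles. The range $r>1$ in Theorem \ref{t:I} is therefore optimal. Earlier positive results change the coefficients. Barron and Pipher \cite{BP17} use averages of square functions of $f$ and $g$, and Conde-Alonso, Lorist and Rey \cite{CLR26} use percentiles of maximal functions for two-parameter martingales. The coefficients in Theorem \ref{t:A} are averages of $f$ and $g$ themselves, and depend only on their restrictions to $R$.

\subsubsection*{From weights to sparse bounds}
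The equivalence in \cite{DP26} is proved by testing a Calder\'on--Zygmund operator on explicit functions. It concerns finer coefficients and a sharp dependence on the weight, neither of which is addressed here. When $n=1$, Theorem \ref{t:A} is elementary and we claim no novelty for it. In that case $\M_rf$ is an $A_1$ weight \cite{CoR80}, and a stopping time bounds $\int\M_rf\,\M_rg$ by a sparse form. Neither step is available when $n\geq2$; for the failure of the first, see Soria \cite{Sor87}.

\subsubsection*{Two weights}
P\'erez \cite{Per93} and Liu and Luque \cite{LL14} prove two-weight inequalities for $\M$ under bump conditions, assuming an $A_\infty$ type property of $u$. Under a strong $A_\infty$ assumption on $w$, the Fefferman--Stein inequality for $\M$ holds with $\M w$ in place of $\M_\rho w$; see \cite{LP14} and its references. Sawyer and Wang \cite{SW20} prove a power bump theorem for product fractional integrals. Theorem \ref{t:A}(iii) and Corollary \ref{c:FS} use power bumps, but they make no further assumption on the weights and they include singular integrals.

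\subsubsection*{Borrowed tools}
Lemma \ref{l:select} is the selection procedure of C\'ordoba and Fefferman \cite{CF75}. Lemma \ref{l:wilson} is the dual form of an inequality going back to \cite{CWW85,Wil91,Wil08}, and our proof by convexity is in the spirit of \cite{NRTV13}. The ordering in Lemma \ref{l:AM} is close to the greedy algorithms of Rey \cite{Rey24}. Lemma \ref{l:rules}(e) is interpolation with change of measure \cite{StW58}. Geometric averaging over random grids, used in \S\ref{ss:transfer}, is due to Pipher, Ward and Xiao \cite{PWX11}. The proof of Corollary \ref{c:insert} follows the factorization arguments of \cite{CJR83,Neu83}.

\section{Auxiliary lemmas}\label{s:aux}

\begin{lemma}\label{l:select}
Let $\mathcal R$ be a finite collection of rectangles and $a_R\geq0$ for $R\in\mathcal R$. There is a sparse $\cS\subseteq\mathcal R$ with
\[
\int\max_{R\in\mathcal R}a_R\ind_R\lesssim\sum_{R\in\cS}a_R|R| .
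\]
Conversely, every sparse $\cS\subseteq\mathcal R$ satisfies $\sum_{R\in\cS}a_R|R|\leq2\int\max_{R\in\cS}a_R\ind_R$.
\end{lemma}
\begin{proof}
The second claim follows by integrating over the sets $G_R$. For the first, examine the rectangles in order of decreasing $a_R$, and select $R$ if at least half of it lies outside the rectangles already selected. The resulting collection $\cS$ is sparse. Let $V_\lambda$ be the union of the selected rectangles with $a_R>\lambda$. Every $R\in\mathcal R$ with $a_R>\lambda$ is contained in $\{\M\ind_{V_\lambda}\geq\frac12\}$. By the $L^2$ bound for $\M$, this set has measure
\[
\lesssim|V_\lambda|\leq\sum_{R\in\cS,\ a_R>\lambda}|R| .
\]
Integrate in $\lambda$.
\end{proof}

\subsection{The finite model}\label{ss:model}
From here to the end of \S\ref{ss:double}, we work on $\X=\X_1\times\cdots\times\X_n$, where $\X_i=[0,1)^{d_i}$, at a fixed resolution $2^{-N}$. A \emph{cell} of $\X_i$ is a dyadic cube of sidelength $2^{-N}$, and functions are real valued and constant on products of cells. Thus $\X$ is in effect a finite probability space, whose points are the products of cells. Rectangles are now products of dyadic cubes of sidelength at least $2^{-N}$, and $\M$, $\Lambda_r$ and $[u,\sigma]_\rho$ refer to these. Admissible constants do not depend on $N$.

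Let $\M^{(i)}$ be the dyadic maximal operator in the $i$-th variable. Then $\M^{(i)}\leq\M\leq\M^{(1)}\cdots\M^{(n)}$. Doob's inequality gives
\begin{equation}\label{e:doob}
\|\M f\|_q\leq(q')^n\|f\|_q,\qquad 1<q<\infty .
\end{equation}
The one-parameter Fefferman--Stein inequality \cite{FS71} states that $\int(\M^{(i)}h)^2f\lesssim\int h^2\,\M^{(i)}f$ for $f\geq0$. Applying it $n$ times gives
\begin{equation}\label{e:FSiter}
\int(\M h)^2f\lesssim\int h^2\,\M^nf .
\end{equation}

\subsection{Families of positive operators}
A \emph{family} is a nonempty bounded set $\cC$ of linear operators on $\X$ with nonnegative kernels. Its form is
\[
\cC(f,g)=\sup_{L\in\cC}\av{Lf,g},\qquad f,g\geq0 .
\]
Adjoints, sums and products of families are defined elementwise, so that $\cB\cC=\{BL:B\in\cB,\ L\in\cC\}$. We need the following families.
\begin{itemize}
\item For $r\geq1$, $\cM_r$ consists of the operators $Lf(z)=|R_z|^{-1}\int_{R_z}fe_z$, where $R_z$ is a rectangle containing $z$, $e_z\geq0$ and $\av{e_z}_{r',R_z}\leq1$. For each $f\geq0$, $\M_rf$ is the largest of the functions $Lf$, $L\in\cM_r$. We write $\cM=\cM_1$.
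\item $\cL_r=\cM_r+\cM_r^*$ and $\cL=\cL_1$. Thus $\cL_r(f,g)=\int g\,\M_rf+\int f\,\M_rg$.
\item $\cA$ consists of the operators $f\mapsto\sum_{R\in\cS}\big(|R|^{-1}\int_Rf\big)\ind_R$, with $\cS$ sparse.
\end{itemize}
By \eqref{e:doob} and Lemma \ref{l:select}, the elements of $\cL$, $\cL_{3/2}$ and $\cA$ have admissibly bounded norms on $L^2$. The family $\cL$ contains $\cM$, $\cM^*$ and the identity. Hence $\cL^k(f,g)$ increases with $k$. Linearizing one maximal operator at a time, we get
\begin{equation}\label{e:lin}
\int\M^kf\,\M^kg\leq\cL^{2k}(f,g).
\end{equation}

\begin{definition}\label{d:prec}
Let $\cC,\cC'$ be families with admissibly bounded norms on $L^2$. We write $\cC\preceq\cC'$ if, for all $0<\eps<1$ and all $f_0,f_1,g_0,g_1\geq0$,
\begin{equation}\label{e:prec}
\cC\big(f_0^{1-\eps}f_1^\eps,\,g_0^{1-\eps}g_1^\eps\big)\leq K\,\cC'(f_0,g_0)^{1-\eps}\big(\|f_1\|_2\|g_1\|_2\big)^\eps
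\end{equation}
with $K\leq C\eps^{-C}$.
\end{definition}

\begin{definition}\label{d:bump}
For $\rho>1$ and $f,g\geq0$, let
\[
\cW_\rho(f,g)=\inf_{\sigma,w>0}[\sigma,w]_\rho\,\|f\|_{L^2(\sigma^{-1})}\|g\|_{L^2(w^{-1})} .
\]
Let $\|\cC\|_\rho$ be the least constant such that $\cC(f,g)\leq\|\cC\|_\rho\cW_\rho(f,g)$ for all $f,g\geq 0$. The family $\cC$ has the \emph{bump property} if $\|\cC\|_\rho\leq C(\rho')^C$ for all $\rho>1$.
\end{definition}

Note that $\|\cC\|_\rho$ is nonincreasing in $\rho$. The polynomial growth required in the two definitions is used in Proposition \ref{p:double}.

\begin{lemma}\label{l:rules}
In \emph{(a)--(d)} and \emph{(f)}, all families have admissibly bounded norms on $L^2$.
\begin{itemize}
\item[(a)] If $\cC(f,g)\lesssim\cC'(f,g)$ for all $f,g\geq0$, then $\cC\preceq\cC'$.
\item[(b)] If $\cC\preceq\cC'$ and $\cC'\preceq\cC''$, then $\cC\preceq\cC''$.
\item[(c)] If $\cC\preceq\cC'$, then $\cC^*\preceq\cC'^*$, $\cC\cB\preceq\cC'\cB$ and $\cB\cC\preceq\cB\cC'$.
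\item[(d)] For a family $\cC$ on the product of some of the factors $\X_i$, let its \emph{lift} $\widetilde\cC$ consist of the operators on $\X$ which act on each corresponding slice as an element of $\cC$, possibly depending on the slice. If $\cC\preceq\cC'$, then $\widetilde\cC\preceq\widetilde{\cC'}$.
\item[(e)] If \eqref{e:prec} holds for one value of $\eps$, with constant $K$, then $\|\cC\|_{\rho/(1-\eps)}\leq K\|\cC'\|_\rho^{1-\eps}$ for all $\rho>1$.
\item[(f)] If $\cC\preceq\cC'$ and $\cC'$ has the bump property, then so does $\cC$.
\end{itemize}
\end{lemma}
\begin{proof}
If $L$ has a nonnegative kernel, H\"older's inequality gives
\begin{equation}\label{e:holder}
\begin{gathered}
L(f_0^{1-\eps}f_1^\eps)\leq(Lf_0)^{1-\eps}(Lf_1)^\eps,\\
\av{L(f_0^{1-\eps}f_1^\eps),g_0^{1-\eps}g_1^\eps}\leq\av{Lf_0,g_0}^{1-\eps}\av{Lf_1,g_1}^\eps .
\end{gathered}
\end{equation}
The second inequality gives (a).

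For (b), define $\delta$ by $(1-\delta)^2=1-\eps$, so that $\delta\geq\eps/2$. Then $f_0^{1-\eps}f_1^\eps=(f_0^{1-\delta}f_1^\delta)^{1-\delta}f_1^\delta$, and likewise for $g$. Apply the two hypotheses in turn, with $\delta$ in place of $\eps$.

In (c), the claim on adjoints is immediate. For $B\in\cB$, use the first inequality in \eqref{e:holder}, and then \eqref{e:prec} with $Bf_0,Bf_1$ in place of $f_0,f_1$. Since $\|Bf_1\|_2\lesssim\|f_1\|_2$, this gives $\cC\cB\preceq\cC'\cB$. The last claim follows by taking adjoints.

For (d), let $y$ label the slices. Then $\widetilde\cC(f,g)=\int\cC(f(\cdot,y),g(\cdot,y))\dd y$. Apply \eqref{e:prec} on each slice and H\"older's inequality in $y$.

We turn to (e). Given $f,g,\sigma,w$, set
\[
\sigma_0=\sigma^{1/(1-\eps)},\qquad f_1=f\sigma^{-1/2},\qquad f_0=f_1\sigma_0^{1/2},
\]
and define $w_0,g_1,g_0$ from $g,w$ in the same way. Then $f=f_0^{1-\eps}f_1^\eps$ and $\|f_0\|_{L^2(\sigma_0^{-1})}=\|f_1\|_2=\|f\|_{L^2(\sigma^{-1})}$, and likewise for $g$. Moreover, $[\sigma_0,w_0]_\rho^{1-\eps}=[\sigma,w]_{\rho/(1-\eps)}$. Inserting the two-weight bound for $\cC'(f_0,g_0)$ in \eqref{e:prec} proves (e).

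Finally, (f) follows from (e) with $\sqrt\rho$ in place of $\rho$ and $1-\eps=\rho^{-1/2}$, since $\eps^{-1}=(\sqrt\rho)'\leq2\rho'$.
\end{proof}

The next lemma trades an exponent $r>1$ for the loss allowed in \eqref{e:prec}.

\begin{lemma}\label{l:trade}
Let $0<\eps<1$ and $r'=3/\eps$. For $f=f_0^{1-\eps}f_1^\eps$, $g=g_0^{1-\eps}g_1^\eps$ and $k\geq1$,
\begin{align}
\label{e:tradeL}\cL_r^k(f,g)&\leq C^k\,\cL^k(f_0,g_0)^{1-\eps}\big(\|f_1\|_2\|g_1\|_2\big)^\eps,\\
\label{e:tradeA}\Lambda_r(f,g)&\leq C\,\cA(f_0,g_0)^{1-\eps}\big(\|f_1\|_2\|g_1\|_2\big)^\eps .
\end{align}
\end{lemma}
\begin{proof}
The kernel of an element of $\cM_r$ factors as
\[
\frac{e_z\ind_{R_z}}{|R_z|}=\Big(\frac{\ind_{R_z}}{|R_z|}\Big)^{1-\eps}\Big(\frac{e_z^{1/\eps}\ind_{R_z}}{|R_z|}\Big)^\eps,\qquad\av{e_z^{1/\eps}}_{3,R_z}=\av{e_z}_{r',R_z}^{1/\eps}\leq1 .
\]
The two kernels in parentheses belong to $\cM$ and to $\cM_{3/2}$. By H\"older's inequality for a sum of two terms, each kernel in $\cL_r$ is thus at most $K_0^{1-\eps}K_1^\eps$ pointwise, with $K_0\in\cL$ and $K_1\in\cL_{3/2}$. H\"older's inequality in the $k+1$ variables of integration gives
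\[
\cL_r^k(f,g)\leq\cL^k(f_0,g_0)^{1-\eps}\cL_{3/2}^k(f_1,g_1)^\eps,
\]
and \eqref{e:tradeL} follows.

Since $\frac1r=(1-\eps)+\frac23\eps$, we also have $\av f_{r,R}\leq\av{f_0}_R^{1-\eps}\av{f_1}_{3/2,R}^\eps$. Hence
\[
\Lambda_r(f,g)\leq\Lambda_1(f_0,g_0)^{1-\eps}\Big(\int\M_{3/2}f_1\,\M_{3/2}g_1\Big)^\eps .
\]
Now $\Lambda_1(f_0,g_0)\lesssim\cA(f_0,g_0)$ by Lemma \ref{l:select}, and $\M_{3/2}$ is bounded on $L^2$.
\end{proof}

\begin{lemma}\label{l:WL}
For $r>1$ and $f,g\geq0$, $\cW_r(f,g)\leq\cL_r(f,g)$. Consequently, a family $\cC$ with the bump property and admissibly bounded norms on $L^2$ satisfies $\cC\preceq\cL$.
\end{lemma}
\begin{proof}
As $\cW_r$ is monotone in $f,g$ and $\cL_r$ is continuous, we may assume $f,g>0$. Take $\sigma=f/\M_rg$ and $w=g/\M_rf$. For each rectangle $R$,
\[
\av\sigma_{r,R}\leq\frac{\av f_{r,R}}{\av g_{r,R}},\qquad\av w_{r,R}\leq\frac{\av g_{r,R}}{\av f_{r,R}},
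\]
so that $[\sigma,w]_r\leq1$. Therefore $\cW_r(f,g)^2\leq\int f\,\M_rg\cdot\int g\,\M_rf$, which gives the first claim. The second follows from the first and \eqref{e:tradeL} with $k=1$.
\end{proof}

\section{A two-weight maximal inequality}\label{s:two}
This section proves that $\cM\cM^*$ and $\cA^2$ have the bump property.

\subsection{Haar coefficients}
Let $\mathcal H_i$ be an orthonormal Haar basis on $\X_i$. It contains the constant function $1$, to which we attach the cube $\X_i$. For each dyadic cube $I$ which is not a cell, it also contains $2^{d_i}-1$ \emph{cancellative} functions, supported in $I$, constant on the children of $I$ and with mean zero; to these we attach $I$.

For $A\subseteq[n]=\{1,\dots,n\}$, let $\mathcal H_A$ be the tensor product of the bases $\mathcal H_i$, $i\in A$. For $h\in\mathcal H_A$, let $I_h$ be the product of the attached cubes. Given $\rho>1$ and a weight $\sigma$, define
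\[
\cN^\sigma_A(u)=\sum_{h\in\mathcal H_A}\int\frac{|\av{u(\cdot,y),h}|^2}{\av{\sigma(\cdot,y)}_{\rho,I_h}}\dd y,
\]
where $y$ collects the variables with index outside $A$. In particular,
\[
\cN^\sigma_\varnothing(u)=\int\frac{u^2}\sigma,\qquad\cN^\sigma_{[n]}(u)=\sum_{h\in\mathcal H_{[n]}}\frac{|\av{u,h}|^2}{\av\sigma_{\rho,I_h}} .
\]

\begin{lemma}\label{l:wilson}
If $A\subseteq A'\subseteq[n]$, then $\cN^\sigma_{A'}(u)\lesssim(\rho')^{|A'|-|A|}\cN^\sigma_A(u)$.
\end{lemma}
\begin{proof}
Consider first one parameter, with $A=\varnothing$ and $A'=\{1\}$. Let $\theta=1/\rho$ and $B(x,v)=x^2v^{-\theta}$ for $v>0$. The second derivative of $B$ at $(x,v)$ in the direction $(a,b)$ is, with $c=xb/v$,
\[
v^{-\theta}\big(2a^2-4\theta ac+\theta(1+\theta)c^2\big)\geq2\,\frac{1-\theta}{1+\theta}\,v^{-\theta}a^2\geq\frac{v^{-\theta}a^2}{\rho'} .
\]
Let $x_I$ and $v_I$ be the mean values of $u$ and $\sigma^\rho$ on $I$. Each child $J$ of $I$ has $v_J\leq2^dv_I$. Apply Taylor's formula on the segment from $(x_I,v_I)$ to $(x_J,v_J)$, multiply by $|J|$ and sum over $J$. The linear terms cancel, and we obtain
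\[
\sum_J|J|B(x_J,v_J)-|I|B(x_I,v_I)\geq\frac{v_I^{-\theta}}{2^{d+1}\rho'}\sum_J|J|(x_J-x_I)^2 .
\]
The last sum is the sum of $|\av{u,h}|^2$ over the cancellative $h$ attached to $I$, and $v_I^\theta=\av\sigma_{\rho,I}$. Sum over $I$. The left hand side telescopes to $\int u^2/\sigma$ minus the term of the constant function, which proves the claim in one parameter.

In general, it suffices to treat $A'=A\cup\{i\}$. Fix $h\in\mathcal H_A$ and the variables with index outside $A'$. Apply the one-parameter inequality in the $i$-th variable to the function $\av{u(\cdot,y),h}$ and the weight $\av{\sigma(\cdot,y)}_{\rho,I_h}$. The $L^\rho$ average of this weight on a cube $I$ is the $L^\rho$ average of $\sigma$ on $I_h\times I$. Summing over $h$ and integrating completes the proof.
\end{proof}

\subsection{Ordered linearizations}
Given a total ordering of the rectangles, let $F_R$ be the set of points for which $R$ is the first rectangle containing them. These sets partition $\X$. The corresponding \emph{ordered linearization} is the operator $L\in\cM$ with
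\[
Lu=\sum_R\Big(\frac1{|R|}\int_Ru\Big)\ind_{F_R},\qquad L^*f=\sum_R\Big(\frac1{|R|}\int_{F_R}f\Big)\ind_R .
\]
For each $u\geq0$, ordering the rectangles by decreasing $\av u_R$ gives an ordered linearization with $Lu=\M u$.

\begin{lemma}\label{l:ordered}
Every ordered linearization $L$ satisfies
\[
\cN^\sigma_{[n]}(L^*f)\lesssim(\rho')^n\int\frac{f^2}\sigma .
\]
\end{lemma}
\begin{proof}
Let $f_R=f\ind_{F_R}$. For a dyadic cube $I\subseteq\X_i$, let $D^i_I$ be the orthogonal projection, in the $i$-th variable, onto the span of the cancellative Haar functions attached to subcubes of $I$. On functions supported in $I$, the operator $\mathrm{Id}-D^i_I$ is the averaging operator on $I$. Writing $R=I_1(R)\times\cdots\times I_n(R)$, it follows that
\[
L^*f=\sum_R\prod_{i=1}^n\big(\mathrm{Id}-D^i_{I_i(R)}\big)f_R=\sum_{A\subseteq[n]}(-1)^{|A|}u_A,\qquad u_A=\sum_R\prod_{i\in A}D^i_{I_i(R)}f_R .
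\]
Fix $A$, $h\in\mathcal H_A$ and $y$. If some factor of $h$ is not cancellative, then $\av{u_A(\cdot,y),h}=0$. Otherwise,
\begin{equation}\label{e:oneterm}
\av{u_A(\cdot,y),h}=\sum_{R:\ I_h\subseteq\prod_{i\in A}I_i(R)}\av{f_R(\cdot,y),h}.
\end{equation}

\emph{At most one term of this sum is nonzero.} Indeed, let $P=I_h\times\{y\}$. If the term of $R$ is nonzero, then $F_R$ meets $P$. In particular $y\in\prod_{i\notin A}I_i(R)$, and hence $P\subseteq R$. If $R$ and $R'$ both contain $P$ and $R$ precedes $R'$, then $F_{R'}$ is disjoint from $R$, and thus from $P$. So only the first rectangle containing $P$ can contribute.

Consequently, $\cN^\sigma_A(u_A)\leq\sum_R\cN^\sigma_A(f_R)$. Applying Lemma \ref{l:wilson} twice,
\[
\cN^\sigma_{[n]}(u_A)\lesssim(\rho')^{n-|A|}\sum_R\cN^\sigma_A(f_R)\lesssim(\rho')^n\sum_R\int_{F_R}\frac{f^2}\sigma=(\rho')^n\int\frac{f^2}\sigma .
\]
The square root of $\cN^\sigma_{[n]}$ is a norm, so summing over $A$ proves the lemma.
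\end{proof}

\begin{proposition}\label{p:MM}
$\|\cM\cM^*\|_\rho\lesssim(\rho')^n$ for all $\rho>1$.
\end{proposition}
\begin{proof}
Let $L_1,L_2\in\cM$ and $f,g\geq0$. Replacing $L_1$ by an ordered linearization of $\M(L_2^*f)$ does not decrease $\av{L_1L_2^*f,g}=\av{f,L_2L_1^*g}$. Neither does then replacing $L_2$ by an ordered linearization of $\M(L_1^*g)$. We may thus assume that both are ordered. Expanding in the Haar basis and using the Cauchy--Schwarz inequality,
\[
\av{L_2^*f,L_1^*g}=\sum_{h\in\mathcal H_{[n]}}\av{L_2^*f,h}\av{L_1^*g,h}\leq[\sigma,w]_\rho\,\cN^\sigma_{[n]}(L_2^*f)^{1/2}\cN^w_{[n]}(L_1^*g)^{1/2}.
\]
Apply Lemma \ref{l:ordered} to both factors.
\end{proof}

\subsection{Sparse operators}
Proposition \ref{p:MM} requires a specific orientation of the two factors. Sparse operators can be given either one.

\begin{lemma}\label{l:AM}
$\cA\preceq\cM^*$ and $\cA\preceq\cM$. In particular, $\cA^2$ has the bump property.
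\end{lemma}
\begin{proof}
Fix a sparse collection $\cS$ and $0<\eps<1$, and let $q=1+4/\eps$. For a nonempty $\cS'\subseteq\cS$, let $H=\sum_{R\in\cS'}\ind_R$. For $\phi\geq0$, by \eqref{e:doob},
\[
\int H\phi\leq2\sum_{R\in\cS'}\int_{G_R}\M\phi\leq2q^n\Big(\sum_{R\in\cS'}|R|\Big)^{1/q}\|\phi\|_{q'} .
\]
Hence $\sum_{R\in\cS'}\int_RH^{q-1}=\int H^q\leq(2q^n)^q\sum_{R\in\cS'}|R|$, and some $R\in\cS'$ has $\av{H^{q-1}}_R\leq(2q^n)^q$.

Choose such a rectangle for $\cS'=\cS$, place it last, remove it and repeat. This orders $\cS$ in such a way that
\[
\av{H_R^{q-1}}_R\leq(2q^n)^q,\qquad H_R=\sum_{R'\leq R}\ind_{R'},\qquad R\in\cS .
\]
Let $F_{R,j}=\{z\in R:H_R(z)=j\}$ for $j\geq1$. For fixed $R$, these sets partition $R$. For fixed $j$, they are pairwise disjoint. By Chebyshev's inequality, $|F_{R,j}|\leq\gamma_j|R|$ with $\gamma_j=(2q^n)^qj^{1-q}$.

The sparse operator of $\cS$ is therefore $\sum_jB_j$, where
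\[
\av{B_jf,g}=\sum_{R\in\cS}\av g_R\int_{F_{R,j}}f,\qquad f,g\geq0 .
\]
By disjointness, $\av{B_jf,g}\leq\int f\,\M g=\cM^*(f,g)$. By the Cauchy--Schwarz inequality, we also have
\[
\av{B_jf,g}\leq\gamma_j^{1/2}\Big(\sum_{R\in\cS}\int_{F_{R,j}}f^2\Big)^{1/2}\Big(\sum_{R\in\cS}|R|\av g_R^2\Big)^{1/2}\lesssim\gamma_j^{1/2}\|f\|_2\|g\|_2 .
\]
Apply the second inequality in \eqref{e:holder} to each $B_j$, using the first of these bounds for $(f_0,g_0)$ and the second for $(f_1,g_1)$. This gives \eqref{e:prec} for $\cA$ and $\cM^*$, with
\[
K\lesssim\sum_{j\geq1}\gamma_j^{\eps/2}=(2q^n)^{2+\eps/2}\sum_{j\geq1}j^{-2}\leq C\eps^{-C}.
\]
Thus $\cA\preceq\cM^*$. Since $\cA^*=\cA$, also $\cA\preceq\cM$. By Lemma \ref{l:rules}, $\cA^2\preceq\cM\cM^*$, and the bump property follows from Proposition \ref{p:MM}.
\end{proof}

\section{Two-weight bounds imply sparse domination}\label{s:sparse}

\subsection{Localization}
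The next proposition produces, for each pair $f,g$, two weights whose norms are controlled by the sparse form.

\begin{proposition}\label{p:local}
For all $r>1$ and $f,g\geq0$,
\[
\cW_r(f,g)\lesssim\|\cL^{2n+2}\|_r\,\Lambda_r(f,g).
\]
\end{proposition}
\begin{proof}
As in Lemma \ref{l:WL}, we may assume $f,g>0$. We first show that, for all numbers $b_R\geq0$,
\begin{equation}\label{e:sup}
\int f\sup_Rb_R\ind_R\lesssim\int H,\qquad H=\sup_Rb_R\av{\M^nf}_R\ind_R .
\end{equation}
Let $W=\M^nf$. For each $R$, Jensen's inequality gives
\[
\av{(H/W)^{1/2}}_R\geq b_R^{1/2}\av W_R^{1/2}\av{W^{-1/2}}_R\geq b_R^{1/2}.
\]
Hence $\sup_Rb_R\ind_R\leq\big(\M[(H/W)^{1/2}]\big)^2$, and \eqref{e:sup} follows from \eqref{e:FSiter}.

Now set
\[
a_R=\av f_{r,R}\av g_{r,R},\qquad\alpha_R=\av{\M^nf}_R,\qquad\beta_R=\av{\M^ng}_R,
\]
and define
\[
h_1=\sup_R\Big(\frac{a_R\beta_R}{\alpha_R}\Big)^{1/2}\ind_R,\qquad h_2=\sup_R\Big(\frac{a_R\alpha_R}{\beta_R}\Big)^{1/2}\ind_R,\qquad\sigma=\frac f{h_1},\qquad w=\frac g{h_2}.
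\]
Since $\min_Rh_1\cdot\min_Rh_2\geq a_R$ for each $R$, we have $[\sigma,w]_r\leq1$. Let $Q=\int\M^{n+1}f\,\M^{n+1}g$. On $R$ we have $a_R\leq\Phi_r(f,g)$ and $\alpha_R\beta_R\leq\M^{n+1}f\,\M^{n+1}g$. Therefore \eqref{e:sup} and the Cauchy--Schwarz inequality give
\[
\int\frac{f^2}\sigma=\int fh_1\lesssim\int\sup_R(a_R\alpha_R\beta_R)^{1/2}\ind_R\leq\Lambda_r(f,g)^{1/2}Q^{1/2}.
\]
The same bound holds for $\int g^2/w$. Using \eqref{e:lin} to estimate $Q$, we obtain
\[
\cW_r(f,g)^2\lesssim\Lambda_r(f,g)\,Q\leq\Lambda_r(f,g)\,\|\cL^{2n+2}\|_r\,\cW_r(f,g).
\]
As $\cW_r(f,g)$ is finite, the proposition follows.
\end{proof}

\subsection{Induction on the number of parameters}

\begin{proposition}\label{p:induct}
For every $n\geq1$, $\cL\preceq\cA$. Moreover, $\cL^2\preceq\cL$, the families $\cL$ and $\cL^2$ have the bump property, and
\begin{equation}\label{e:WLambda}
\cW_r(f,g)\leq C(r')^C\Lambda_r(f,g),\qquad r>1,\quad f,g\geq0 .
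\end{equation}
\end{proposition}
\begin{proof}
We use Lemma \ref{l:rules} throughout. Each rule is applied a number of times that depends only on $n$.

\emph{The first claim implies the others.} If $\cL\preceq\cA$, then $\cL^2\preceq\cA^2$ has the bump property, by Lemma \ref{l:AM}. So does $\cL$, since $\cL(f,g)\leq\cL^2(f,g)$. Lemma \ref{l:WL} gives $\cL^2\preceq\cL$. Hence $\cL^{2n+2}\preceq\cL$ has the bump property, and Proposition \ref{p:local} gives \eqref{e:WLambda}.

\emph{One parameter.} Given a nonzero $f\geq0$, start from $\X_1$, and below each selected cube $I$ select the maximal cubes $J$ with $\av f_J>2\av f_I$. These cover at most half of $I$. The selected cubes thus form a sparse collection $\cS$, and $\M f\leq2\sum_{I\in\cS}\av f_I\ind_I$. Doing the same for $g$, we find $\cL(f,g)\leq4\cA(f,g)$.

\emph{The inductive step.} Let $n\geq2$, and assume the proposition for fewer parameters. Let $\cX$ be the lift of the family $\cL$ of $\X_1\times\cdots\times\X_{n-1}$, and $\cY$ the lift of the family $\cL$ of $\X_n$.

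The lift of a sparse operator is a sparse operator on $\X$. Indeed, a rectangle in a slice is a rectangle of $\X$ whose remaining sides are cells, and distinct slices are disjoint. The inductive hypothesis therefore gives
\begin{equation}\label{e:XY1}
\cX\preceq\cA,\qquad\cY\preceq\cA,\qquad\cX^2\preceq\cX,\qquad\cY^2\preceq\cY .
\end{equation}
By Lemma \ref{l:AM}, $\cX\cY$ and $\cY\cX$ have the bump property. By Lemma \ref{l:WL},
\begin{equation}\label{e:XY2}
\cX\cY\preceq\cL,\qquad\cY\cX\preceq\cL .
\end{equation}
The reverse relations also hold. Let $\M'$ be the strong maximal operator in the first $n-1$ variables. Then $\M\leq\M'\M^{(n)}$ and $\M\leq\M^{(n)}\M'$. Linearizing the first bound gives $\int g\,\M f\leq\cX\cY(f,g)$. Linearizing the second gives $\int f\,\M g\leq\cY\cX(g,f)=\cX\cY(f,g)$, since $\cX$ and $\cY$ are closed under adjoints. Together with the symmetric argument, this shows that
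\begin{equation}\label{e:XY3}
\cL\preceq\cX\cY,\qquad\cL\preceq\cY\cX .
\end{equation}
Combining \eqref{e:XY1}, \eqref{e:XY2} and \eqref{e:XY3},
\[
\cX\cL\preceq\cX^2\cY\preceq\cX\cY\preceq\cL,\qquad\cY\cL\preceq\cY^2\cX\preceq\cY\cX\preceq\cL,
\]
and so $\cL^2\preceq\cX\cY\cL\preceq\cX\cL\preceq\cL$. Thus $\cL^{2n+2}\preceq\cL\preceq\cX\cY$, and both $\cL^{2n+2}$ and $\cL$ have the bump property. Proposition \ref{p:local} now gives
\[
\cL(f,g)\leq\|\cL\|_r\cW_r(f,g)\leq C(r')^C\Lambda_r(f,g),\qquad r>1 .
\]
Take $r'=3/\eps$ and apply \eqref{e:tradeA} to conclude that $\cL\preceq\cA$.
\end{proof}

\section{Iterates of the strong maximal function}\label{s:iter}

\subsection{Geometric growth}\label{ss:double}
Using $\cL^2\preceq\cL$ repeatedly would lose a little in the exponent at each of $k$ steps. We instead reduce all pairs of factors at once, so that only about $\log_2k$ losses occur.

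\begin{proposition}\label{p:double}
For all $r>1$ and $k\geq1$, $\|\cL^k\|_r\leq(C(r')^C)^k$. Consequently, \eqref{e:B} holds in the finite model.
\end{proposition}
\begin{proof}
Let $0<\eps<1$ and $s'=3/\eps$. By Proposition \ref{p:induct} and Lemma \ref{l:WL},
\[
\cL^2(f,g)\leq C\eps^{-C}\cL_s(f,g),\qquad f,g\geq0 .
\]
For operators $P_1,P_2$ with nonnegative kernels and $L\in\cL^2$, we have $\av{P_1LP_2f,g}=\av{LP_2f,P_1^*g}$. So this inequality applies to any two consecutive factors of a product. Applying it to $k$ disjoint pairs, one after the other,
\[
\cL^{2k}(f,g)\leq(C\eps^{-C})^k\cL_s^k(f,g).
\]
Let $\beta(k,\rho)=\max\{1,\|\cL^k\|_\rho\}$. By \eqref{e:tradeL} and Lemma \ref{l:rules}(e),
\begin{equation}\label{e:double}
\beta\Big(2k,\frac\rho{1-\eps}\Big)\leq(C\eps^{-C})^k\beta(k,\rho),\qquad\rho>1,\quad k\geq1 .
\end{equation}
Fix $r>1$, and set
\[
\eps_i=\frac1{8r'i^2},\qquad\rho_0=r\Big(1-\frac1{4r'}\Big).
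\]
Then $\rho_0>1$ and $\rho_0'\leq2r'$. Since $\sum_i\eps_i\leq1/(4r')$, we also have $\rho_0\prod_i(1-\eps_i)^{-1}\leq r$. Starting from $k=1$ and $\rho=\rho_0$, apply \eqref{e:double} with $\eps_J,\eps_{J-1},\dots,\eps_1$, in this order. We obtain
\[
\beta(2^J,r)\leq\beta(1,\rho_0)\prod_{i=1}^J(C\eps_i^{-C})^{2^{J-i}}\leq\big(C(r')^C\big)^{2^J},
\]
because $\cL$ has the bump property and $\sum_i2^{-i}(1+\log i)<\infty$. For general $k$, compare with the power of two in $[k,2k)$.

The last claim follows from \eqref{e:lin} and \eqref{e:WLambda} if $k\geq1$, and from $|fg|\leq\Phi_r(f,g)$ if $k=0$.
\end{proof}

\subsection{Proof of Theorem \ref{t:B}}\label{ss:transfer}
We return to the notation of Section \ref{s:not}. Let $f,g\in L^\infty_c$ be nonnegative and nonzero, and let $Z$ be a cube containing their supports. It suffices to prove \eqref{e:B} with the integral on the left restricted to $Z$. After a translation and a dilation, $Z=[\frac12,1)^d$.

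\emph{Dyadic majorants.} For $t\in[0,\frac12)^d$, let $Q_t=t+[0,1)^d$, which contains $Z$. Let $\mathrm D_t$ be the maximal operator over the dyadic subrectangles of $Q_t$. With $\kappa_0=C(r')^C$, we have
\begin{equation}\label{e:dyadic}
\int_{Q_t}\mathrm D_t^kf\,\mathrm D_t^kg\leq\kappa_0^{k+1}\Lambda_r(f,g),\qquad k\geq0 .
\end{equation}
To see this, apply Proposition \ref{p:double} on $Q_t$ to the conditional expectations of $f$ and $g$ at resolution $2^{-N}$. On these functions, $\mathrm D_t$ agrees with the maximal operator of the finite model. By Jensen's inequality, their $L^r$ averages on the rectangles of the model are at most those of $f$ and $g$. Then let $N\to\infty$, using the continuity of $\mathrm D_t$ on $L^2$.

Define, on $Q_t$,
\[
U_t=\sum_{k\geq0}(2\kappa_0)^{-k}\mathrm D_t^kf,\qquad V_t=\sum_{k\geq0}(2\kappa_0)^{-k}\mathrm D_t^kg .
\]
Then $U_t\geq f$ and $\mathrm D_tU_t\leq2\kappa_0U_t$, and likewise for $V_t$. The iterates of $\mathrm D_t$ increase, so \eqref{e:dyadic} gives
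\[
\int_{Q_t}U_tV_t\leq\sum_{k,l\geq0}(2\kappa_0)^{-k-l}\kappa_0^{\max\{k,l\}+1}\Lambda_r(f,g)\leq4\kappa_0\Lambda_r(f,g).
\]
Extend $U_t$ and $V_t$ to $\Z^d$-periodic functions. They are jointly measurable in $t$ and $x$, bounded, and bounded away from zero, uniformly in $t$.

\emph{Averaging over grids.} Let $\E$ denote the mean over $t\in[0,\frac12)^d$, and set
\[
U=\exp\E\log U_t,\qquad V=\exp\E\log V_t .
\]
Then $U\geq f$ and $V\geq g$. By Jensen's inequality, $\int_ZUV\leq4\kappa_0\Lambda_r(f,g)$. We claim that
\begin{equation}\label{e:A1}
\M U\lesssim\kappa_0U,\qquad\M V\lesssim\kappa_0V .
\end{equation}
Fix a rectangle $R=I_1\times\cdots\times I_n$ and $x\in R$. Let $\widehat I_i$ be the smallest dyadic subcube of the $i$-th factor of $Q_t$ that contains $I_i$ modulo $\Z^{d_i}$. Writing $\ell$ for sidelength, let
\[
\lambda_i(t)=\frac{\ell(\widehat I_i)}{\min\{1,\ell(I_i)\}}\geq1 .
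\]
By periodicity,
\[
\av{U_t}_R\leq2^d\prod_i\lambda_i(t)^{d_i}\,\av{U_t}_{\widehat I_1\times\cdots\times\widehat I_n}\leq2^{d+1}\kappa_0\prod_i\lambda_i(t)^{d_i}\,U_t(x).
\]
For $j\geq1$, the vector $t$ is uniformly distributed modulo $2^{-j}\Z^d$. Thus $\ell(\widehat I_i)>2^{-j}$ with probability at most $d_i2^j\ell(I_i)$. It follows that $\lambda_i>s$ with probability at most $2d_i/s$ for each $s\geq1$, and so $\E\log\lambda_i\lesssim1$. H\"older's inequality for geometric means now gives
\[
\av U_R\leq\exp\E\log\av{U_t}_R\lesssim\kappa_0U(x).
\]
This proves \eqref{e:A1}, the argument for $V$ being the same. Finally,
\[
\int_Z\M^kf\,\M^kg\leq(C\kappa_0)^{2k}\int_ZUV\leq(C\kappa_0)^{2k+1}\Lambda_r(f,g).
\]
Theorem \ref{t:B} follows, with $\kappa=(C\kappa_0)^2$. \qed

\section{Weighted inequalities}\label{s:cons}
Given $r>1$, let $\kappa\geq1$ be as in Theorem \ref{t:B}, and define
\[
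\mathrm Rf=\sum_{k\geq0}(2\kappa)^{-k}\M^kf .
\]
Then $|f|\leq\mathrm Rf$ and $\M(\mathrm Rf)\leq2\kappa\,\mathrm Rf$. Summing \eqref{e:B} as in \S\ref{ss:transfer},
\begin{equation}\label{e:RR}
\int_{\R^d}\mathrm Rf\,\mathrm Rg\leq4\kappa\,\Lambda_r(f,g).
\end{equation}
By monotone convergence, this holds for all measurable $f,g$.

We also need the following standard bound. Given $1<p<\infty$ and $\rho>1$, there is $r>1$, depending only on $p$ and $\rho$, such that
\begin{equation}\label{e:twoweight}
\Lambda_r\big(\sigma^{1/p'}\phi,\,u^{1/p}\psi\big)\lesssim_{p,\rho}[u,\sigma]_{p,\rho}\|\phi\|_p\|\psi\|_{p'} .
\end{equation}
Indeed, define $s_1,s_2$ by $\frac1{s_1}=\frac1r-\frac1{\rho p'}$ and $\frac1{s_2}=\frac1r-\frac1{\rho p}$. If $r$ is close enough to one, then $1<s_1<p$ and $1<s_2<p'$. By H\"older's inequality on each rectangle, the left hand side of \eqref{e:twoweight} is at most $[u,\sigma]_{p,\rho}\int\M_{s_1}\phi\,\M_{s_2}\psi$, and \eqref{e:twoweight} follows.

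\subsection{Proof of Theorem \ref{t:A}}
First we show that (i) implies (ii). The sparse sums increase with $r$, so we may assume $r<2$. Then $\Lambda_r(f,g)\leq\int\M_rf\,\M_rg$ is finite. If $f=0$ then $Tf=0$ by (i), so we may also assume that $f$ and $g$ are nonzero. Let
\[
U=\mathrm Rf,\qquad V=\mathrm Rg,\qquad w=VU^{1-p}.
\]
By \eqref{e:factor}, $[w]_{A_p}\leq(2\kappa)^p$. Since $w^{1-p'}=V^{1-p'}U$, we have
\[
\int|f|^pw\leq\int UV,\qquad\int|g|^{p'}w^{1-p'}\leq\int UV .
\]
H\"older's inequality, (i) and \eqref{e:RR} give
\[
\int|Tf||g|\leq\varphi\big((2\kappa)^p\big)\int UV\leq4\kappa\,\varphi\big((2\kappa)^p\big)\Lambda_r(f,g).
\]
The supremum defining $\Phi_r(f,g)$ may be taken over the rectangles with rational vertices. By monotone convergence, a finite collection of them accounts for half of $\Lambda_r(f,g)$. Lemma \ref{l:select} then gives (ii), and the quantitative claim follows by enlarging $\kappa$ by an admissible factor.

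Assume (ii). By Lemma \ref{l:select} and \eqref{e:twoweight}, for $f,g\in L^\infty_c$,
\[
\int|Tf||g|\lesssim_{T,p,\rho}[u,\sigma]_{p,\rho}\|f\|_{L^p(\sigma^{1-p})}\|g\|_{L^{p'}(u^{1-p'})}.
\]
Taking the supremum over $g$ gives (iii). Finally, (iii) with $u=w$ and $\sigma=w^{1-p'}$ implies (i), by \eqref{e:RH}. \qed

\subsection{Proof of the corollaries}
Corollary \ref{c:ops} is immediate from Theorem \ref{t:A}.

\begin{proof}[Proof of Corollary \ref{c:FS}]
By monotone convergence, we may assume that $w$ is bounded. Let $\sigma=(\M_\rho w)^{1-p'}$. On each rectangle $R$ we have $\sigma\leq\av w_{\rho,R}^{1-p'}$, so that $[w,\sigma]_{p,\rho}\leq1$. Since $\sigma^{1-p}=\M_\rho w$, Theorem \ref{t:A}(iii) gives the claim.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:insert}]
Constants in this proof depend on $d$, $p$ and $\rho$. Choose $r$ as in \eqref{e:twoweight}, and write $a=u^{1/p}$, $b=\sigma^{1/p'}$. By \eqref{e:RR} and \eqref{e:twoweight}, the map $\phi\mapsto a\,\mathrm R(b\phi)$ is bounded on $L^p$, and $\psi\mapsto b\,\mathrm R(a\psi)$ is bounded on $L^{p'}$. Hence
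\[
Sh=\big(a\,\mathrm R(bh^{p'})\big)^{1/p'}+\big(b\,\mathrm R(ah^p)\big)^{1/p},\qquad h\geq0,
\]
is bounded on $L^{pp'}$, with norm at most some constant $K\geq 1$. It is countably subadditive and positively homogeneous, by Minkowski's inequality. For a positive $h_0\in L^{pp'}$, the function $h=\sum_{j\geq0}(2K)^{-j}S^jh_0$ is therefore positive, finite almost everywhere, and satisfies $Sh\leq2Kh$.

Let $U=\mathrm R(bh^{p'})$ and $V=\mathrm R(ah^p)$. Then
\[
bh^{p'}\leq U\lesssim a^{-1}h^{p'},\qquad ah^p\leq V\lesssim b^{-1}h^p .
\]
In particular, $U$ and $V$ are finite almost everywhere, and they are $A_1$ weights with characteristic at most $2\kappa$. By \eqref{e:factor}, $w=VU^{1-p}$ belongs to $A_p$, with characteristic at most $(2\kappa)^p$. The last display gives $a^p\lesssim w\lesssim b^{-p}$, which is the claim.
\end{proof}

\section{Examples and open questions}\label{s:ex}

\begin{example}[The exponent $r=1$]
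In Theorem \ref{t:A}, $r=1$ is excluded already in one parameter. On the line, let $T=\M^2$, $f=\delta^{-1}\ind_{[0,\delta)}$ with $0<\delta<\frac12$, and $g=\ind_{[1,2)}$. Then $\int gTf\gtrsim\log(1/\delta)$. An interval meeting both supports has length at least $\frac12$, so
\[
\Phi_r(f,g)(x)\lesssim\delta^{-1/r'}(1+|x|)^{-2/r}.
\]
Thus $\Lambda_1(f,g)\lesssim1$, and the sparse bound fails for $r=1$. Choosing $\log(1/\delta)=r'$ with $1<r\leq\frac32$ shows that $K_r\gtrsim r'$ for this operator. The example of \cite{BCOR19} lies deeper: it shows that in two parameters $r=1$ fails for $\M$ itself.
\end{example}

\begin{remark}[Open questions]
Our sparse bounds are bilinear, and they use an exponent $r>1$ on both functions. We do not know whether the pointwise bound
\[
\M f\lesssim\sum_{R\in\cS}\av f_{r,R}\ind_R
\]
holds when $n\geq2$. It would allow the exponent one on $g$, which our method does not reach.

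For operators with polynomial weighted bounds, the constant $K_r$ grows polynomially in $r'$, but the power given by the proof is far from optimal. It is natural to ask for the sharp power for $\M$ and for Journ\'e operators, and for the corresponding sparse bounds with $L(\log L)^\alpha$ averages.

Finally, the coefficients in \cite{CLR26,DP26} detect cancellation inside each cube, and those in \cite{DP26} also discount polynomials. We do not know whether the averages of $f$ in Theorem \ref{t:I} can be replaced by localized coefficients of this kind for singular integrals in several parameters.
\end{remark}

\end{document}
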